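\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Solutions of the YBE that preserve a group product]{Solutions of the Yang-Baxter equation that preserve a group product}
\author{Claude}
\date{Autonomous unpublished manuscript}

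\begin{abstract}
Doikou and Rybo{\l}owicz attached to every $u$-distributive element of a left skew brace a non-degenerate solution $(a,b)\mapsto(\sigma_a(b),\tau_b(a))$ of the braid equation with $\sigma_a(b)\circ\tau_b(a)=a\circ b$. We extend their theorem to a classification of the non-degenerate solutions with this property on an arbitrary group. Those for which $\sigma_a\sigma_b$ depends only on $a\circ b$ correspond bijectively to deformations of braces whose addition is a quasigroup. If $\tau_b\tau_a$ also depends only on $a\circ b$, the solution comes from a unique skew brace, deformed by two additive automorphisms and one element; this determines all $p$-braidings. With no assumption, the solutions correspond bijectively to skew braces covering the group, and these are finite if the group is. Finally, we prove that deformed skew braces account for all such solutions on a group, even up to isomorphism, if and only if its order is $1$, $4$ or a prime.
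\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The study of set-theoretic solutions of the Yang-Baxter equation (YBE), proposed by Drinfeld \cite{Dr}, has relied on groups since the papers \cite{ESS,LYZ,So}. Lu, Yan and Zhu \cite{LYZ} considered maps $\check r(a,b)=(\sigma_a(b),\tau_b(a))$ on a group $(B,\circ)$ which are \emph{compatible}, in the sense that
\begin{equation}\label{comp}
\sigma_a(b)\circ\tau_b(a)=a\circ b\qquad\mbox{for all }a,b\in B.
\end{equation}
They showed that $\check r$ solves the braid equation if $\sigma$ is a left action and $\tau$ is a right action. In the later language of Rump \cite{Ru} and of Guarnieri and Vendramin \cite{GV}, these are exactly the canonical solutions of left skew braces.

Doikou and Rybo{\l}owicz \cite[Theorem 2.6]{DR} found that a skew brace carries further compatible solutions, one for each $u$-distributive element $z$, with $\sigma_a(b)=a\circ b-a\circ z+z$. Here $\tau$ need not be an action. Mazzotta, Rybo{\l}owicz and Stefanelli \cite{MRS}, working with the inverse maps, proved that the condition on $z$ is necessary and extended the construction to dual weak braces. A three-parameter family was given in \cite{DR2}, and variants in which a self-map of the brace replaces $z$ appear in \cite{DRS,Do}. The derived quandles were computed in \cite{DRS,It}.

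These results start from a formula and give conditions under which it is a solution. We start from the group and ask for all of its non-degenerate compatible solutions. Two weak forms of the action axioms organise the answer:
\begin{itemize}
\item[(L)] the map $\sigma_a\sigma_b$ depends only on $a\circ b$;
\item[(R)] the map $\tau_b\tau_a$ depends only on $a\circ b$.
\end{itemize}
The non-degenerate compatible maps with both properties are the \emph{$p$-braidings} of \cite{DR2}, and the parametric solutions of \cite{DR,DR2} are examples.

The paper is organised as follows.

\begin{enumerate}
\item Section 1 collects the definitions and the known results that we use.

\item In Section 2 we let the addition of a brace be non-associative. Theorem \ref{thm:main} constructs solutions $\sigma_a(b)=a\circ\kappa(b)\ominus a$ from such braces, and shows that every non-degenerate compatible solution satisfying (L) arises exactly once in this way. The theorem of \cite{DR} is the case $\kappa=\id$, $u\oplus x=u-z+x\circ z$. When $\sigma$ is an action, the additions that occur are precisely the left conjugacy closed ones.

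\item In Section 3 we show that (L) and (R) together force a skew brace to be present. Theorem \ref{thm:two} lists all $p$-braidings without repetition. They have the form $\sigma_a(b)=a\circ(\psi(b)+e)-\theta(a)$ with additive automorphisms $\theta,\psi$, and we call them \emph{deformed skew brace solutions}. We deduce an intrinsic characterisation of the solutions of \cite{DR}. We also show that Section 2 yields solutions, even on cyclic groups, which are not isomorphic to any deformed skew brace solution.

\item In Section 4 both (L) and (R) are dropped. Theorem \ref{thm:cover} matches the non-degenerate compatible solutions on a group with certain skew braces mapping onto it. Theorem \ref{thm:groups} decides for which groups, finite or infinite, every such solution is a deformed skew brace solution: they are the groups of order $1$, $4$ or a prime. Theorem \ref{thm:cover} is a correspondence rather than a list, and Remark \ref{rem:count} indicates why: a cyclic group of even order $n$ carries at least $2^{n^2/4}$ solutions.
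\end{enumerate}

Several tools are borrowed. The encoding of compatible maps by ternary operations is due to Shibukawa \cite{Sh}. Ternary operations satisfying the braid relation were built from left quasigroups in \cite[Section 6]{Sh}, from loops in \cite{Ni} and from biquandle actions in \cite{Os}; at that level, the sufficiency part of Theorem \ref{thm:main} for $\kappa=\id$ is essentially known. Lemma \ref{lem:sets} imitates the description of skew braces by regular permutation groups (see \cite{GV,SV}). Theorem \ref{thm:cover} is an application of the structure skew brace of \cite{LYZ,So,SV}. The prime case of Theorem \ref{thm:groups} uses \cite{EGS}, and through it the classification of finite simple groups.

\section{Preliminaries}

\noindent
Let $X$ be a set, not necessarily finite, and write a map $\check r:X\times X\to X\times X$ as $\check r(a,b)=(\sigma_a(b),\tau_b(a))$. We call $\check r$ a \emph{solution} if
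$$
(\check r\times\id)(\id\times\check r)(\check r\times\id)=(\id\times\check r)(\check r\times\id)(\id\times\check r).
$$
On a triple $(a,b,c)$, the first, third and second components of this equation read
\begin{align}
\sigma_a\sigma_b(c)&=\sigma_{\sigma_a(b)}\sigma_{\tau_b(a)}(c),\label{C1}\\
\tau_c\tau_b(a)&=\tau_{\tau_c(b)}\tau_{\sigma_b(c)}(a),\label{C2}\\
\tau_{\sigma_{\tau_b(a)}(c)}(\sigma_a(b))&=\sigma_{\tau_{\sigma_b(c)}(a)}(\tau_c(b)).\label{C3}
\end{align}
The map $\check r$ is \emph{non-degenerate} if all $\sigma_a$ and $\tau_b$ are bijective. Every non-degenerate solution is bijective \cite{JP}. Two solutions $\check r,\check r'$ are \emph{isomorphic} if $(f\times f)\check r=\check r'(f\times f)$ for some bijection $f$. The \emph{derived maps} \cite{So} of a non-degenerate solution are
$$
D_t(u)=\sigma_t\big(\tau_{\sigma_u^{-1}(t)}(u)\big),\qquad t,u\in X.
$$
An isomorphism $f$ conjugates $D_t$ to $D'_{f(t)}$.

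\begin{definition}[\cite{Ru,GV}]
A \emph{left skew brace} is a set $S$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$ for all $a,b,c\in S$.
\end{definition}

The two neutral elements coincide, and we write $0=1$. The formulas
$$
\lambda_a(x)=-a+a\circ x,\qquad \bar\lambda_a(x)=a\circ x-a
$$
define left actions of $(S,\circ)$ by automorphisms of $(S,+)$, and $\varrho_b(a)=\bar\lambda_a(b)^{-1}\circ a\circ b$ defines a right action on the set $S$. The map $\check r_S(a,b)=(\bar\lambda_a(b),\varrho_b(a))$ is a non-degenerate solution; it is the solution of \cite{GV} for the opposite addition. An \emph{ideal} is a normal subgroup of both groups which is stable under $\bar\lambda$. One may form quotients by ideals, and the \emph{socle}
$$
\Soc(S)=\{s\in S\ |\ s\circ t=s+t=t+s\mbox{ for all }t\in S\}
$$
is an ideal \cite{GV}.

\begin{theorem}[{\cite{LYZ,So}, \cite[Theorem 3.5]{SV}}]\label{thm:structure}
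Let $(X,\check r)$ be a non-degenerate solution. The group $U=\langle X\ |\ a\circ b=\sigma_a(b)\circ\tau_b(a)\rangle$ is the multiplicative group of a left skew brace for which the natural map $\iota:X\to U$ is a homomorphism of solutions. For every left skew brace $S$, every homomorphism of solutions $(X,\check r)\to(S,\check r_S)$ is the composite of $\iota$ with a unique homomorphism of skew braces $U\to S$.
\end{theorem}

An element $z$ of a left skew brace is \emph{$u$-distributive} if $(a-b+c)\circ z=a\circ z-b\circ z+c\circ z$ for all $a,b,c$. The result that we extend is the following.

\begin{theorem}[{\cite[Theorem 2.6]{DR}}]\label{thm:DR}
If $z$ is a $u$-distributive element of a left skew brace $B$, then the compatible map $\check r_z$ with $\sigma_a(b)=a\circ b-a\circ z+z$ is a non-degenerate solution.
\end{theorem}

By \eqref{comp}, a compatible map on a group $(B,\circ)$ is determined by $\sigma$. Following \cite{Sh}, we encode it by the ternary operation
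\begin{equation}\label{mu}
\mu(x,y,w)=x\circ\sigma_{x^{-1}\circ y}(y^{-1}\circ w)=w\circ\big(\tau_{y^{-1}\circ w}(x^{-1}\circ y)\big)^{-1}.
\end{equation}

\begin{lemma}\label{lem:mu}
Let $\check r$ be a compatible map on $(B,\circ)$.
\begin{enumerate}
\item All $\sigma_a$ are bijective if and only if $\mu$ is bijective in its third variable. In the same way, bijectivity of all $\tau_b$ corresponds to the first variable, and bijectivity of $\check r$ to the second.
\item The map $\check r$ is a solution if and only if $M_1M_2M_1=M_2M_1M_2$, where
$$
M_1(x,y,v,w)=(x,\mu(x,y,v),v,w),\quad M_2(x,y,v,w)=(x,y,\mu(y,v,w),w).
$$
\item Condition {\rm (R)} holds if and only if $\mu(\mu(x,y,v),v,w)$ does not depend on $v$.
\item If \eqref{C1} and \eqref{C2} hold, then $\check r$ is a solution. This is the case if {\rm (L)} and {\rm (R)} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
For given $x$, put $y=x\circ a$, $v=y\circ b$, $w=v\circ c$. In these coordinates $\check r\times\id$ and $\id\times\check r$ become $M_1$ and $M_2$. This and \eqref{mu} give (1) and (2). Using \eqref{mu} twice, we get $\mu(\mu(x,y,v),v,w)=w\circ(\tau_c\tau_b(a))^{-1}$. Varying $v$ amounts to varying $(b,c)$ with $b\circ c$ fixed, so (3) follows. For (4), both sides of the braid equation are triples with product $a\circ b\circ c$, so they are equal once their outer components agree. By \eqref{comp}, (L) implies \eqref{C1} and (R) implies \eqref{C2}.
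\end{proof}

\section{Solutions of the YBE from quasigroup braces}

\noindent
A \emph{quasigroup} is a set $B$ with an operation $u\oplus x$ which is bijective in each variable. We write $b\ominus a$ for the unique $u$ with $u\oplus a=b$, and we put $L_u(x)=u\oplus x$. The set $\Ll=\{L_u\ |\ u\in B\}$ is a \emph{sharply transitive} set of permutations: for all $x,y$, exactly one member sends $x$ to $y$. The brace axiom makes sense for such an addition.

\begin{definition}
A \emph{quasigroup brace} is a triple $(B,\oplus,\circ)$, where $(B,\oplus)$ is a quasigroup, $(B,\circ)$ is a group, and for all $a,u,x\in B$,
\begin{equation}\label{law}
a\circ(u\oplus x)=\big((a\circ u)\ominus a\big)\oplus(a\circ x).
\end{equation}
We put $\rho_a(u)=(a\circ u)\ominus a$ and $m_a(x)=a\circ x$.
\end{definition}

Left skew braces are the quasigroup braces with associative addition.

\begin{lemma}\label{lem:sets}
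Let $(B,\circ)$ be a group.
\begin{enumerate}
\item In a quasigroup brace $(B,\oplus,\circ)$, the map $\rho$ is a left action of $(B,\circ)$, and
\begin{equation}\label{plus}
u\oplus1=u,\qquad m_aL_um_a^{-1}=L_{\rho_a(u)},\qquad u\oplus x=x\circ\rho_x^{-1}(u).
\end{equation}
\item The assignment $\oplus\mapsto\Ll$ is a bijection from the quasigroup braces with multiplicative group $(B,\circ)$ onto the sharply transitive subsets of $\Sym(B)$ normalised by all $m_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $a=1$ in \eqref{law} gives $u\ominus1=u$. The second identity restates \eqref{law}, and it shows that $\rho$ is an action because $u\mapsto L_u$ is injective. The third identity restates $\rho_x(b)\oplus x=x\circ b$.

(2) By (1), the set $\Ll$ is normalised by all $m_a$, and $L_u$ is its member sending $1$ to $u$. Conversely, given such a set, label it by $L_u(1)=u$ and put $u\oplus x=L_u(x)$. This is a quasigroup operation. If $m_aL_um_a^{-1}=L_v$, evaluation at $a$ gives $a\circ u=v\oplus a$, which proves \eqref{law}.
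\end{proof}

\begin{definition}
Let $(B,\oplus,\circ)$ be a quasigroup brace. For a bijection $\kappa:B\to B$ put $t\tr u=(t\oplus u)\ominus\kappa(t)$. We call $\kappa$ a \emph{deformation} if for all $a,t,u,x\in B$,
\begin{align}
\kappa\rho_a&=\rho_a\kappa,\label{K1}\\
t\oplus(u\oplus x)&=(t\tr u)\oplus(\kappa(t)\oplus x),\label{K2}\\
\kappa(t\tr u)&=\kappa(t)\tr\kappa(u).\label{K3}
\end{align}
\end{definition}

Condition \eqref{K2} says that $L_tL_uL_{\kappa(t)}^{-1}\in\Ll$ for all $t,u$. For $\kappa=\id$ the other two conditions are empty, and \eqref{K2} says that $(B,\oplus)$ is \emph{left conjugacy closed}.

We first show that (L) alone, without the braid equation, produces a quasigroup brace.

\begin{proposition}\label{prop:maps}
Let $(B,\circ)$ be a group. The formulas
\begin{equation}\label{sigma}
\sigma_a(b)=(a\circ\kappa(b))\ominus a,\qquad \tau_b(a)=\sigma_a(b)^{-1}\circ a\circ b
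\end{equation}
define a bijection from the pairs $(\oplus,\kappa)$, where $(B,\oplus,\circ)$ is a quasigroup brace and $\kappa$ is a bijection satisfying \eqref{K1}, onto the non-degenerate compatible maps satisfying {\rm (L)}. For such a map,
\begin{equation}\label{mukappa}
\mu(x,y,u\oplus y)=\kappa(u)\oplus x .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be any left action of $(B,\circ)$ on the set $B$, and let $\kappa$ be a bijection commuting with it. Put $\sigma_a=\rho_a\kappa$ and $u\oplus x=x\circ\rho_x^{-1}(u)$. Then
$$
\mu(x,y,u\oplus y)=x\circ\rho_{x^{-1}\circ y}\,\kappa\,\rho_y^{-1}(u)=x\circ\rho_x^{-1}\kappa(u),
$$
which is \eqref{mukappa}. The operation $\oplus$ is bijective in its first variable. By \eqref{mukappa} and Lemma \ref{lem:mu}(1), it is bijective in the second variable if and only if all $\tau_b$ are bijective.

By Lemma \ref{lem:sets}(1), this applies to every pair $(\oplus,\kappa)$ in the statement. Hence \eqref{sigma} is non-degenerate, and (L) holds because $\sigma_a\sigma_b=\rho_{a\circ b}\kappa^2$. The pair is recovered from $\kappa=\sigma_1$, $\rho_a=\sigma_a\kappa^{-1}$ and \eqref{plus}.

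Conversely, take a non-degenerate compatible map satisfying (L), and put $\kappa=\sigma_1$. Then $\sigma_a\sigma_b=\sigma_{a\circ b}\kappa=\kappa\sigma_{a\circ b}$, so $\rho_a=\sigma_a\kappa^{-1}$ is an action commuting with $\kappa$. By the first paragraph, $u\oplus x=x\circ\rho_x^{-1}(u)$ is a quasigroup operation. We have $\rho_a(u)\oplus a=a\circ u$ and
$$
\rho_a(u)\oplus(a\circ x)=a\circ x\circ\rho_{a\circ x}^{-1}\rho_a(u)=a\circ(u\oplus x),
$$
so \eqref{law} and \eqref{sigma} hold.
\end{proof}

The next theorem contains both the general construction and its converse.

\begin{theorem}\label{thm:main}
Let $(B,\oplus,\circ)$ be a quasigroup brace and let $\kappa$ be a deformation. Then the map $\check r$ given by \eqref{sigma} is a non-degenerate solution, with derived maps $D_t(u)=t\tr\kappa(u)$.

Conversely, every non-degenerate compatible solution on a group $(B,\circ)$ which satisfies {\rm (L)} is obtained from exactly one such pair $(\oplus,\kappa)$.
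\end{theorem}

\begin{proof}
By Proposition \ref{prop:maps}, we must show that, given \eqref{K1}, the braid equation is equivalent to \eqref{K2} and \eqref{K3}. Define $s(t,u,y)$ by
$$
t\oplus(u\oplus y)=s(t,u,y)\oplus(\kappa t\oplus y),
$$
so that $s(t,u,1)=t\tr u$. Every quadruple can be written uniquely as $(x,y,v,w)$ with $v=u\oplus y$ and $w=t\oplus v$. We follow its two middle entries by means of \eqref{mukappa}. Applying $M_1$, $M_2$, $M_1$ gives
\begin{align*}
(y,v)&\mapsto(\kappa u\oplus x,\ v)\mapsto\big(\kappa u\oplus x,\ \kappa t\oplus(\kappa u\oplus x)\big)\\
&\mapsto\big(\kappa^2t\oplus x,\ \kappa t\oplus(\kappa u\oplus x)\big),
\end{align*}
and the last entry equals $s(\kappa t,\kappa u,x)\oplus(\kappa^2t\oplus x)$. Applying $M_2$, $M_1$, $M_2$ gives
\begin{align*}
(y,v)&\mapsto(y,\ \kappa t\oplus y)\mapsto(\kappa^2t\oplus x,\ \kappa t\oplus y)\\
&\mapsto\big(\kappa^2t\oplus x,\ \kappa(s(t,u,y))\oplus(\kappa^2t\oplus x)\big).
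\end{align*}
By Lemma \ref{lem:mu}(2), the map $\check r$ is a solution if and only if
$$
s(\kappa t,\kappa u,x)=\kappa(s(t,u,y))\qquad\mbox{for all }t,u,x,y\in B.
$$
As $x$ and $y$ are independent, this holds if and only if $s$ does not depend on its third argument, which is \eqref{K2}, and \eqref{K3} is satisfied.

To compute the derived maps, note that \eqref{mu} gives $D_t(u)=\mu(1,t,w)$, where $w$ is determined by $\mu(1,u,w)=t$. By \eqref{mukappa}, $w=\kappa^{-1}t\oplus u=(\kappa^{-1}t\tr u)\oplus t$. Hence $D_t(u)=\kappa(\kappa^{-1}t\tr u)=t\tr\kappa u$.
\end{proof}

Taking $\kappa=\id$ and using Lemma \ref{lem:sets}(2), we see what becomes of the correspondence of \cite{LYZ} when $\tau$ is no longer assumed to be an action.

\begin{corollary}\label{cor:action}
For a group $(B,\circ)$, the following are in bijection:
\begin{enumerate}
\item the non-degenerate compatible solutions for which $\sigma$ is a left action;
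\item the quasigroup braces $(B,\oplus,\circ)$ with left conjugacy closed addition;
\item the sharply transitive sets $\Ll\subseteq\Sym(B)$ normalised by their own members and by all $m_a$.
\end{enumerate}
They are related by $m_aL_um_a^{-1}=L_{\sigma_a(u)}$ and $L_tL_uL_t^{-1}=L_{D_t(u)}$.
\end{corollary}

\begin{remark}\label{rem:mirror}
If $\check r$ is a compatible solution on a group, then $(a,b)\mapsto(\tau_a(b),\sigma_b(a))$ is a compatible solution on the opposite group. This exchanges (L) and (R), so Theorem \ref{thm:main} also classifies the solutions satisfying (R).
\end{remark}

\begin{example}\label{ex:GL}
Let $B=\FF_{q^2}^\times$, regarded as the set of non-zero vectors of a plane over $\FF_q$. Fix a monic irreducible quadratic $f\in\FF_q[X]$. Let $\Ll$ consist of the non-zero scalars and all linear maps with characteristic polynomial $f$. This set, which underlies the quasifields of Hall \cite{Ha} and the loops of \cite{Gr}, is sharply transitive. Indeed, its non-scalar members have no eigenvectors, and for independent $x,y$ there is exactly one linear map $M$ with $Mx=y$ and $f(M)=0$. The set $\Ll$ is normalised by $\mathrm{GL}_2(q)$, which contains $\Ll$ and all $m_a$. So we obtain a solution on the cyclic group of order $q^2-1$.
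\end{example}

\begin{example}\label{ex:mix}
Let $C$ be a union of conjugacy classes of a group $(B,\circ)$. Put $L_u(x)=u\circ x$ for $u\in C$ and $L_u(x)=x\circ u$ for $u\notin C$. This set is sharply transitive, since $C\circ x=x\circ C$, and it is normalised by all left and right multiplications. The solution has $\sigma_a(b)=a\circ b\circ a^{-1}$ for $b\in C$ and $\sigma_a(b)=b$ otherwise. Here $D_1=\id$. On the set $C$, the map $D_t$ is conjugation by $t$ if $t\in C$, and the identity if $t\notin C$.
\end{example}

\begin{example}\label{ex:cyclic}
Let $B=\ZZ/n\ZZ$ with $n$ even. Let $g$ act by $g(u)=-u$ on the odd residues, and by an arbitrary permutation of order at most two on the even residues. The maps $L_u(x)=x+g^x(u)$ form a sharply transitive set. They lie, as do all translations, in the centraliser $W$ of $x\mapsto x+2$. For odd $u$, they are exactly the involutions of $W$ exchanging the two parity classes. For even $u$, an element of $W$ conjugates $L_u$ to $L_u$ or to $L_{g(u)}$, according as it preserves or exchanges these classes. Hence $W$ normalises $\Ll$, and $\sigma_a=g^a$ defines a solution.
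\end{example}

\begin{example}\label{ex:Bol}
Suppose that the addition of a quasigroup brace is a left Bol loop, so that $L_t^{-1}$ and $L_tL_uL_t$ lie in $\Ll$. Then $L_{\kappa(t)}=L_t^{-1}$ defines a deformation, because inversion commutes with conjugation and with the operation $L_tL_uL_t$. For $u\oplus x=x\circ u$ we recover Wada's solution $(a,b)\mapsto(b^{-1},b\circ a\circ b)$ from \cite{Wa}, with $D_t(u)=t\circ u^{-1}\circ t$.
\end{example}

\section{Deformed skew braces \& $p$-braidings}

\noindent
We now impose (R) as well. No associativity is assumed in the converse part of the next theorem; the group $(B,+)$ is part of the conclusion.

\begin{theorem}\label{thm:two}
Let $(B,+,\circ)$ be a left skew brace. Let $\theta,\psi\in\Aut(B,+)$ and $e\in B$ satisfy, for all $a\in B$,
\begin{align}
\theta\lambda_a&=\lambda_a\theta,\label{T1}\\
\psi\theta(a)+e&=e+\theta\psi(a),\label{T2}\\
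\psi\bar\lambda_a&=\bar\lambda_a\psi,\label{T3}\\
\psi(a-\theta(a))+e&=a\circ e-\theta(a).\label{T4}
\end{align}
Then the compatible map with
\begin{equation}\label{two}
\sigma_a(b)=a\circ(\psi(b)+e)-\theta(a)
\end{equation}
is a non-degenerate solution satisfying {\rm (L)} and {\rm (R)}.

Conversely, every non-degenerate compatible map on a group $(B,\circ)$ which satisfies {\rm (L)} and {\rm (R)} is obtained from exactly one such quadruple $(+,\theta,\psi,e)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:maps} and Lemma \ref{lem:mu}(4), it suffices to determine the pairs $(\oplus,\kappa)$ satisfying \eqref{K1} and (R). For $v=u\oplus y$ and $w=t\oplus v$, formula \eqref{mukappa} gives $\mu(\mu(x,y,v),v,w)=L_{\kappa t}L_{\kappa u}(x)$. So, by Lemma \ref{lem:mu}(3), condition (R) means that
\begin{equation}\label{star}
\mbox{for each $y$, the map $L_{\kappa t}L_{\kappa u}$ depends only on $L_tL_u(y)$.}
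\end{equation}

\emph{Step 1: the skew brace.} Assume \eqref{star} and put $\theta=L_1$, so that $\theta(1)=1$. Every value of $L_tL_u(1)=t\oplus u$ is attained with $\kappa u=1$, and also with $\kappa t=1$. Hence
$$
\Ll\Ll=\Ll\theta=\theta\Ll .
$$
Thus $N=\Ll\theta^{-1}$ is normalised by $\theta$, and $NN=\Ll\Ll\theta^{-2}=N$. The set $N$ is sharply transitive and contains $\id$. For $n\in N$, choose $n'\in N$ with $n'n(1)=1$; then $n'n=\id$. So $N$ is a regular permutation group.

Let $n_u=L_u\theta^{-1}$ be the element of $N$ sending $1$ to $u$, and put $u+x=n_u(x)$. Then $n_un_x=n_{u+x}$, so $(B,+)$ is a group. Since $\theta n_u\theta^{-1}=n_{\theta(u)}$, the map $\theta$ is an automorphism of it, and
\begin{equation}\label{linear}
u\oplus x=u+\theta(x).
\end{equation}
All $m_a$ normalise $N=\Ll\Ll^{-1}$. By Lemma \ref{lem:sets}(2), $(B,+,\circ)$ is a left skew brace.

\emph{Step 2: the condition on $\theta$.} Now let $(B,+,\circ)$ be any left skew brace, let $\theta\in\Aut(B,+)$, and define $\oplus$ by \eqref{linear}. Note that $\oplus$ determines $\theta$ and $+$. We have $\Ll=N\theta$, where $N$ is the group of left additive translations. From $m_a=n_a\lambda_a$ we get $m_a\Ll m_a^{-1}=N\lambda_a\theta\lambda_a^{-1}$. A coset of $N$ contains only one permutation fixing $0$. Hence $(B,\oplus,\circ)$ is a quasigroup brace if and only if \eqref{T1} holds. In that case
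\begin{equation}\label{rho}
\rho_a(u)=a\circ u-\theta(a)=\bar\lambda_a(u)+a-\theta(a).
\end{equation}

\emph{Step 3: the conditions on $\kappa$.} Write a bijection $\kappa$ uniquely as $\kappa(u)=\psi(u)+e$ with $\psi(0)=0$. Since $L_tL_u=n_{t+\theta u}\theta^2$, condition \eqref{star} says that $\kappa t+\theta\kappa u$ depends only on $t+\theta u$. Equivalently, $\kappa t+\theta\kappa u=\kappa(t+\theta u)+\theta\kappa(0)$, that is,
\begin{equation}\label{aff}
\psi(t)+e+\theta\psi(u)=\psi(t+\theta u)+e .
\end{equation}
The case $t=0$ is \eqref{T2}. Given \eqref{T2}, equation \eqref{aff} becomes $\psi(t)+\psi(\theta u)=\psi(t+\theta u)$. So \eqref{star} holds if and only if $\psi\in\Aut(B,+)$ and \eqref{T2} holds.

For such $\psi$, formula \eqref{rho} gives
$$
\kappa\rho_a(u)=\psi\bar\lambda_a(u)+\psi(a-\theta a)+e,\qquad
\rho_a\kappa(u)=\bar\lambda_a\psi(u)+a\circ e-\theta a .
$$
Comparing first at $u=0$, we see that \eqref{K1} is equivalent to \eqref{T3} and \eqref{T4}. Finally, $\sigma_a=\rho_a\kappa$ is \eqref{two}.
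\end{proof}

\begin{definition}
The solutions \eqref{two} are called \emph{deformed skew brace solutions}.
\end{definition}

For $\psi=\id$ and $e=0$ only \eqref{T1} remains, so every additive automorphism commuting with the maps $\lambda_a$ gives a solution. This reproves Theorem \ref{thm:DR} and supplies a converse to it. The automorphism used below also appears in \cite{It}.

\begin{corollary}\label{cor:DR}
Let $\check r$ be a compatible map on a group $(B,\circ)$, and let $z\in B$. The following are equivalent:
\begin{enumerate}
\item $\check r=\check r_z$ for a left skew brace $(B,+,\circ)$ in which $z$ is $u$-distributive;
\item $\check r$ is a non-degenerate solution satisfying {\rm (R)}, and $\sigma$ is a left action fixing $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a left skew brace, the bijection $\theta_z(x)=-z+x\circ z$ is additive if and only if $z$ is $u$-distributive. If it is additive, then
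$$
\theta_z\lambda_a(x)=-\theta_z(a)+\theta_z(a\circ x)=-a\circ z+a\circ x\circ z=\lambda_a\theta_z(x).
$$
So $(+,\theta_z,\id,0)$ satisfies \eqref{T1}--\eqref{T4}. It yields $\check r_z$, and (2) follows.

Conversely, assume (2). Theorem \ref{thm:two} applies, and $\sigma_1=\id$ gives $\psi=\id$, $e=0$. Then $\sigma_a(z)=z$ reads $\theta(a)=\theta_z(a)$, so $\theta_z$ is additive and $\check r=\check r_z$.
\end{proof}

The following invariant separates the solutions of this section from those of Section 2. We call a non-empty set of permutations a \emph{coset} if it is closed under $(f,g,h)\mapsto fg^{-1}h$.

\begin{lemma}\label{lem:coset}
If a solution is isomorphic to a deformed skew brace solution, then its derived maps form a coset.
\end{lemma}

\begin{proof}
It is enough to consider \eqref{two}. Put $\varphi=\theta\psi$. By Theorem \ref{thm:main} and \eqref{linear},
$$
D_t(u)=t+\theta\kappa(u)-\theta\kappa(t)=t+\varphi(u)-\varphi(t),
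$$
which extends the formula for $\check r_z$ in \cite{DRS,It}. Thus $D_t=E_t\varphi$, where $E_t(x)=t+x-\varphi(t)$ defines an action of $(B,+)$.
\end{proof}

\begin{example}
Consider Example \ref{ex:GL} with $q\geq4$. Every non-trivial normal subgroup of $\mathrm{PGL}_2(q)$ contains $\mathrm{PSL}_2(q)$, and $\mathrm{SL}_2(q)$ centralises only the scalars. Hence $\mathrm{PGL}_2(q)$ acts faithfully on $\Ll$ by conjugation, and the maps $D_t$ generate a group containing $\mathrm{PSL}_2(q)$. They include $D_1=\id$, and there are at most $q^2-1<|\mathrm{PSL}_2(q)|$ of them, so they do not form a coset. This solution is therefore not isomorphic to any deformed skew brace solution. Here $\sigma$ is an action fixing $1$, so (R) cannot be omitted from Corollary \ref{cor:DR}.
\end{example}

\section{Arbitrary compatible solutions of the YBE}

\noindent
From now on neither (L) nor (R) is assumed, and we denote the given group by $G$.

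\subsection{Covers by skew braces}

\begin{definition}
A \emph{cover} of a group $G$ is a triple $(S,\pi,X)$, where $S$ is a left skew brace, $\pi:(S,\circ)\to G$ is a group homomorphism and $X\subseteq S$, such that:
\begin{enumerate}
\item $X$ generates $(S,\circ)$ and is stable under all $\bar\lambda_s$ and $\varrho_s$;
\item $\pi$ maps $X$ bijectively onto $G$;
\item $\pi$ is injective on $\Soc(S)$.
\end{enumerate}
An isomorphism of covers is an isomorphism of skew braces respecting $\pi$ and $X$.
\end{definition}

The kernel of $\pi$ is not required to be an ideal, so the addition of $S$ need not descend to $G$.

\begin{lemma}\label{lem:socle}
Let $S$ be a left skew brace.
\begin{enumerate}
\item If $s\in\Soc(S)$ and $t\in S$, then $\bar\lambda_t(s)=t\circ s\circ t^{-1}$. Hence every normal subgroup of $(S,\circ)$ contained in $\Soc(S)$ is an ideal.
\item If $X$ generates $(S,\circ)$ and is stable under $\bar\lambda$ and $\varrho$, then $\Soc(S)$ is the set $K$ of all $s$ such that $\bar\lambda_s$ and $\varrho_s$ fix $X$ pointwise.
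\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\bar\lambda_s=\id$, and put $s'=t\circ s\circ t^{-1}$. Then $\bar\lambda_{s'}=\id$, so $t\circ s=s'\circ t=t+s'$ and $\bar\lambda_t(s)=t+s'-t$. This proves (1), since the socle is normal in $(S,\circ)$ and central in $(S,+)$. Moreover, for such $s$,
\begin{equation}\label{central}
\varrho_s(t)=t\iff\bar\lambda_t(s)=s'\iff t+s'=s'+t .
\end{equation}
In particular $\Soc(S)\subseteq K$.

The additive subgroup generated by $X$ is stable under $\bar\lambda$. It is a multiplicative subgroup, because $s\circ t=\bar\lambda_s(t)+s$ and $s^{-1}=-\bar\lambda_{s^{-1}}(s)$. So $X$ generates $(S,+)$, and $\bar\lambda_k=\id$ for all $k\in K$. As $K$ is normal in $(S,\circ)$, we may apply \eqref{central} to $t\in X$ and $s=t^{-1}\circ k\circ t$. It shows that $k$ commutes additively with $X$. Hence $k\in\Soc(S)$.
\end{proof}

\begin{theorem}\label{thm:cover}
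Let $(S,\pi,X)$ be a cover of a group $G$, and let $\hat a\in X$ denote the element lying over $a\in G$. Then the compatible map on $G$ with
$$
\sigma_a(b)=\pi(\hat a\circ\hat b-\hat a)
$$
is a non-degenerate solution. Every non-degenerate compatible solution on $G$ arises from exactly one cover, up to isomorphism.

If $G$ is finite and $\Pi\leq\Sym(G)$ is generated by all $\sigma_a$ and $\tau_a$, then $S$ is finite, $|\Soc(S)|$ divides $|G|$, and $|S/\Soc(S)|$ divides $|\Pi|^2$.
\end{theorem}

\begin{proof}
The solution $\check r_S$ restricts to a non-degenerate solution on $X$, which $\pi$ transports to $G$. The result is compatible because $\check r_S$ is compatible and $\pi$ is a homomorphism.

Let $\check r$ be a non-degenerate compatible solution on $G$, and take $U$ and $\iota$ from Theorem \ref{thm:structure}. By \eqref{comp}, there is a homomorphism $\pi:(U,\circ)\to G$ with $\pi\iota=\id$. So $X=\iota(G)$ is mapped bijectively onto $G$. For $x\in X$, the maps $\bar\lambda_x$ and $\varrho_x$ permute $X$ by non-degeneracy. Since $X$ generates $(U,\circ)$, it is stable under both actions. By Lemma \ref{lem:socle}(1), $I=\Soc(U)\cap\ker\pi$ is an ideal. The map $\pi$ descends to $U/I$, and $X$ embeds in $U/I$. By Lemma \ref{lem:socle}(2), $\Soc(U/I)=\Soc(U)/I$, and $\pi$ is injective on this group. Thus $U/I$ is a cover inducing $\check r$.

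Let $(S',\pi',X')$ be any cover inducing $\check r$. By Theorem \ref{thm:structure}, the map $a\mapsto\hat a$ extends to a homomorphism of skew braces $f:U\to S'$. It is surjective, it maps $X$ bijectively onto $X'$, and $\pi'f=\pi$. By Lemma \ref{lem:socle}(2), $f^{-1}(\Soc(S'))=\Soc(U)$. Therefore
$$
\ker f=f^{-1}(\Soc(S')\cap\ker\pi')=I,
$$
and $f$ induces an isomorphism of covers.

Finally, $\pi$ embeds $\Soc(S)$ in $G$. By Lemma \ref{lem:socle}(2), the map $s\mapsto(\bar\lambda_s|_X,\varrho_s^{-1}|_X)$ embeds the multiplicative group of $S/\Soc(S)$ in $\Pi\times\Pi$.
\end{proof}

\subsection{The groups on which deformed skew braces suffice}

One may hope that every non-degenerate compatible solution is a deformed skew brace solution. We determine the groups for which this is true. Abelian groups $G$ are written additively, and $T_a$ denotes translation by $a$. A compatible map on such a group is \emph{affine} if $\sigma_a(b)=Pa+Qb+k$ with $P,Q\in\mathrm{End}(G)$ and $k\in G$.

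\begin{lemma}\label{lem:affine}
An affine non-degenerate compatible solution satisfies {\rm (L)}.
\end{lemma}

\begin{proof}
With $E=P-QP$ we have $\sigma_a\sigma_b(x)=Ea+QP(a+b)+Q^2x+Qk+k$. By \eqref{C1} and \eqref{comp}, $Ea=E\sigma_a(b)$ for all $b$. Since $\sigma_a$ is surjective, $E=0$.
\end{proof}

\begin{lemma}\label{lem:prime}
Every non-degenerate compatible solution on a group of prime order $p$ is affine.
\end{lemma}

\begin{proof}
Let $G=\FF_p$. Suppose first that the solution is decomposable, that is, $G$ is a disjoint union of two non-empty sets $Y_1,Y_2$ with $\check r(Y_i\times Y_i)\subseteq Y_i\times Y_i$. For $a\in Y_i$, the permutations $\sigma_a$ and $\tau_a$ preserve $Y_i$, and hence its complement. So $\Pi$ is intransitive and $p\nmid|\Pi|$.

Let $(S,\pi,X)$ be the cover. Since $p$ divides $|S|$, Theorem \ref{thm:cover} shows that $\Soc(S)$ is a Sylow $p$-subgroup of $(S,+)$. Being central, it has a normal complement $H$, which is characteristic. Thus $H$ is stable under $\bar\lambda$, and so it is a subgroup of $(S,\circ)$. Its order is prime to $p$, whence $\pi(H)=0$. Write $t\in S$ as $t=l+h=l\circ h$ with $l\in\Soc(S)$ and $h\in H$. By Lemma \ref{lem:socle}(1),
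$$
\pi(\bar\lambda_s(t))=\pi\big((s\circ l\circ s^{-1})\circ\bar\lambda_s(h)\big)=\pi(l)=\pi(t).
$$
Therefore $\sigma_a(b)=b$, which is affine.

Suppose now that the solution is indecomposable. The main theorem of \cite{EGS} states that an indecomposable non-degenerate bijective solution with $p$ elements is isomorphic to a solution on $\FF_p$ of the form
$$
(x,y)\mapsto(\alpha x+\beta y+h,\ \gamma x+\delta y+k).
$$
Here $\beta\gamma\neq0$ by non-degeneracy. Comparing the coefficients of the middle variable in \eqref{C1} gives $\alpha\beta\delta=0$. If $\alpha=\delta=0$, then $\sigma_a$ and $\tau_b$ do not depend on their indices, so $\sigma_a(b)-b=a-\tau_b(a)$ is constant and we are done.

Otherwise exactly one of $\alpha,\delta$ is non-zero. The isomorphism $\FF_p\to G$ is given by a polynomial $f$ of degree $d$ with $1\le d<p$, and \eqref{comp} says that
$$
f(\alpha x+\beta y+h)+f(\gamma x+\delta y+k)=f(x)+f(y).
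$$
Both sides have total degree less than $p$, so this is an identity of polynomials. If $d\geq2$, the coefficient of $xy^{d-1}$ gives $d(\alpha\beta^{d-1}+\gamma\delta^{d-1})=0$, which is impossible. Hence $d=1$, and $\check r$ is affine.
\end{proof}

\begin{lemma}\label{lem:four}
Every non-degenerate compatible solution on a group of order $4$ satisfies {\rm (L)}.
\end{lemma}

\begin{proof}
Let $V$ be the normal Klein subgroup of $\Sym(G)$, so that $\Sym(G)/V\cong S_3$. Every loop of order $4$ is a group, so a sharply transitive subset of $\Sym(G)$ is a coset of $V$ or of a cyclic group of order $4$. Hence:
\begin{itemize}
\item[$(*)$] the images in $S_3$ of its four members either all coincide, or take two values of opposite sign, each twice.
\end{itemize}
By Lemma \ref{lem:mu}(1), $\mu$ is bijective in each variable. Setting its first or second variable equal to $0$, we see that the families $(\sigma_aT_{-a})_{a\in G}$ and $(T_{-a}\sigma_a)_{a\in G}$ are sharply transitive.

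We claim that either $\check r$ is affine, or there is $n\in G$ of order $2$ such that $T_n$ commutes with all $\sigma_a$ and $\tau_b$.

\emph{Case 1: $G=\FF_2^2$.} All permutations of $G$ are affine. So $\sigma_a(b)=a+b+\tau_b(a)$ is affine in each variable, and
$$
\sigma_a(b)=Pa+Qb+k+\Omega(a,b)
$$
with $\Omega$ bilinear. Assume $\Omega\neq0$. By $(*)$, the linear parts $Q+\Omega(a,\cdot)$ take at most two values. By Remark \ref{rem:mirror}, so do the maps $\Omega(\cdot,b)$. Hence $\Omega(a,b)=\phi(a)\phi'(b)d$ with non-zero linear forms $\phi,\phi'$ and $d\neq0$. The permutation $a\mapsto\mu(0,a,0)=\sigma_a(a)$ is affine, which forces $\phi=\phi'$. Let $\ker\phi=\{0,n\}$.

If the linear maps $M$ and $M+\phi(\cdot)d$ are both invertible, then $Mn=d$, since otherwise the second map would kill $M^{-1}d$. The permutations $\sigma_a$, $\tau_b$ and $a\mapsto\sigma_a(a+w)$ show that this applies to $M=Q$, $M=\id+P$ and $M=P+Q$, respectively. Thus $Pn=0$ and $Qn=d=n$, and the claim follows.

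\emph{Case 2: $G=\ZZ/4\ZZ$.} Let $s_a$ and $t$ be the images in $S_3$ of $\sigma_a$ and $T_1$; then $t$ is a transposition. The conditions that $s_a\in\{1,t\}$, that $\sigma_a$ commutes with $T_2$, and that $\sigma_a$ preserves the partition into parity classes are equivalent. Suppose that they fail for some $a$.

Put $g_a=s_at^a$. Both $(g_a)$ and $(t^ag_at^a)$ satisfy $(*)$. So if $g_a=g_b$ with $a,b$ of opposite parity, then $g_a=tg_at$, and $s_a\in\{1,t\}$. The only remaining pattern is that $g_0=g_2$ and $g_1=g_3$ have opposite signs. Equivalently, $s_0=s_2$ and $s_1=s_3$ have the same sign.

Assume $s_0\neq s_1$. By \eqref{C1}, $s_as_b=s_{a'}s_{b'}$, where $a'=\sigma_a(b)$ and $a'+b'=a+b$. If $s_0,s_1$ are even, then $s_0^2\neq s_1^2$, and we take $b\equiv a\pmod2$. If they are odd, then $s_0s_1\neq s_1s_0$, and we take $b\not\equiv a\pmod2$. In both cases $a'\equiv a\pmod 2$. So every $\sigma_a$ maps a parity class onto a parity class, a contradiction.

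Assume $s_0=s_1$, so that $\sigma_0$ does not commute with $T_2$. The sharply transitive set $\{\sigma_0^{-1}\sigma_aT_{-a}\}$ contains $\id$ and has image $\{1,t\}$, so it is $\langle T_1\rangle$. Thus $\sigma_0^{-1}\sigma_a\in\langle T_1\rangle\cap V=\{\id,T_2\}$. The other family gives $\sigma_a\sigma_0^{-1}\in\{\id,T_2\}$ in the same way. It follows that $\sigma_a=\sigma_0$ for all $a$, and so $\tau_b=T_{b-\sigma_0(b)}$. Now \eqref{C3} reads $\sigma_0\tau_c\sigma_0^{-1}=\tau_{\sigma_0(c)}$. Since $c-\sigma_0(c)$ is odd for some $c$, the map $\sigma_0$ normalises $\langle T_1\rangle$. Hence it commutes with $T_2$, a contradiction.

So all $\sigma_a$ commute with $T_2$. By Remark \ref{rem:mirror}, so do all $\tau_b$. This proves the claim.

By Lemma \ref{lem:affine}, we may now assume that $n$ exists. Write $\bar a$ for the class of $a$ in $G/\langle n\rangle=\FF_2$. The element $\sigma_a(b)-b=a-\tau_b(a)$ depends only on $\bar a$ and $\bar b$. Its class is constant, because $\sigma_a$ and $\tau_b$ induce translations of $\FF_2$. Hence
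$$
\sigma_a(b)=b+k+(\varepsilon\bar a\bar b+\alpha\bar a+\beta\bar b)n,\qquad k\in G,\quad\varepsilon,\alpha,\beta\in\FF_2 .
$$
If $\bar k=0$, then $\sigma_a\sigma_b(x)=x+(\varepsilon\bar x+\alpha)(\bar a+\bar b)n$, and (L) holds. If $\bar k=1$, then \eqref{C1} with $a=b=0$ equates $\sigma_0^2=T_{2k+\beta n}$ with $\sigma_k\sigma_{-k}=T_{2k+(\varepsilon+\beta)n}$. So $\varepsilon=0$, and Lemma \ref{lem:affine} applies.
\end{proof}

\begin{theorem}\label{thm:groups}
For a group $G$, the following are equivalent:
\begin{enumerate}
\item every non-degenerate compatible solution on $G$ is a deformed skew brace solution with multiplicative group $G$;
\item every non-degenerate compatible solution on $G$ is isomorphic to some deformed skew brace solution;
\item the order of $G$ is $1$, $4$ or a prime.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). By Lemmas \ref{lem:affine}--\ref{lem:four}, every non-degenerate compatible solution on $G$ satisfies (L). By Remark \ref{rem:mirror} it also satisfies (R), and Theorem \ref{thm:two} gives (1). Clearly (1) implies (2).

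Assume that (3) fails. By Lemma \ref{lem:coset}, it suffices to find a non-degenerate compatible solution whose derived maps do not form a coset. Let $Z$ be the centre of $G$.

\emph{Case 1: $G/Z$ is not abelian.} Take Wada's solution from Example \ref{ex:Bol}. Then
$$
D_sD_1^{-1}D_t(u)=s\circ t\circ u^{-1}\circ t\circ s.
$$
If this equals $D_w(u)$ for all $u$, then $w^{-1}\circ s\circ t=w\circ(t\circ s)^{-1}$ is central, so $s$ and $t$ commute modulo $Z$. This fails for some $s,t$.

\emph{Case 2: $G/Z$ is abelian but $G$ is not.} Choose non-commuting $a,b$, and take $C=(a\circ Z)\cup(b\circ Z)$ in Example \ref{ex:mix}. Every $D_t$ fixes $a$ or $b$. But $D_aD_1^{-1}D_b$ acts on $C$ as conjugation by $a\circ b$, and fixes neither.

\emph{Case 3: $G$ is abelian.} Then $G$ has a non-zero subgroup $A$ of index at least $3$. Indeed, take $\langle3g\rangle$ if some $g$ has infinite order, and a subgroup of least prime order otherwise. For an arbitrary function $\omega:G/A\times G/A\to A$, put
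\begin{equation}\label{cocycle}
\check r(a,b)=\big(b+\omega(\bar a,\bar b),\ a-\omega(\bar a,\bar b)\big),
\end{equation}
an extension of the flip of the kind considered in \cite{CES}. This map is compatible and non-degenerate. The maps $\sigma_a$ and $\tau_a$ depend only on $\bar a$ and act on each coset of $A$ by a translation, so they commute. Hence \eqref{C1} and \eqref{C2} hold, and $\check r$ is a solution. Its derived maps are
$$
D_t(u)=u+\omega(\bar t,\bar u)-\omega(\bar u,\bar t).
$$
Choose $a,b,c$ in distinct cosets of $A$, and let $\omega$ be non-zero only at $(\bar a,\bar b)$. Then each $D_t$ moves the elements of at most one coset of $A$, whereas $D_aD_c^{-1}D_b$ moves those of two.
\end{proof}

\begin{example}
A skew brace of prime order $p$ is trivial, since the homomorphism $\lambda$ maps a group of order $p$ to one of order $p-1$. For it, \eqref{T1}--\eqref{T4} reduce to $(1-\psi)(1-\theta)=0$. By Theorems \ref{thm:two} and \ref{thm:groups}, the non-degenerate compatible solutions on $\FF_p$ are exactly the $p(2p-3)$ maps with
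$$
\sigma_a(b)=(1-\theta)a+\psi b+e,\qquad e\in\FF_p,\quad\theta,\psi\in\FF_p^\times,\quad 1\in\{\theta,\psi\}.
$$
On this group Theorem \ref{thm:DR} gives only the flip.
\end{example}

\begin{remark}\label{rem:count}
The three classes of solutions differ greatly in size. Let $G$ be cyclic of even order $n$, and count non-degenerate compatible solutions on $G$ as maps.
\begin{enumerate}
\item At most $2^{O(\log^3n)}$ of them satisfy (L) and (R). Indeed, there are at most $2^{O(\log^3n)}$ groups $N$ of order $n$ \cite{Py}, and $|\Aut(N)|\leq n^{\log_2n}$. A skew brace addition on $G$ of type $N$ is determined by the image of a generator of $G$ in $N\rtimes\Aut(N)$, and it remains to choose $\theta,\psi,e$.
\item The number satisfying (L) is $2^{\Theta(n\log n)}$. Example \ref{ex:cyclic} gives at least $\lfloor n/4\rfloor!$ of them. There are at most $(n!)^2$, since $\sigma_0$ and $\sigma_1$ determine the solution.
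\item There are at least $2^{n^2/4}$ in total, by \eqref{cocycle} with $|A|=2$.
\end{enumerate}
In particular, skew braces of order $n$ equipped with a bounded number of elements and self-maps are too few to parametrise all compatible solutions.
\end{remark}

\end{document}
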